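\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CI}{\mathcal I}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BE}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\chap}[1]{\bigskip\begin{center}{\bf #1}\end{center}\medskip}

\begin{document}

\title{Braiding local systems on curves and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Finkelberg and Schechtman \cite{FS} recover the braided category of modules over a small quantum group from local systems on spaces of coloured points of the line. Their next goal, reached with Bezrukavnikov in \cite{BFS}, was to replace the line by any curve. As the curve varies, the cohomology of such local systems forms a flat bundle. The volume conjectures \cite{Ka}, \cite{CY} suggest that at $\zeta=e^{\pi\sqrt{-1}/k}$, $k\to\infty$, this bundle should be governed by hyperbolic geometry in dimension three. We prove a theorem of this kind for every Cartan datum of finite type and every genus $g\geq2$. It determines the asymptotics up to a factor $1+o(1)$.

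In Chapter 1 we construct a unitary local system $\CI_k$ on a configuration space of a curve $C$, with the monodromies of \cite{FS} around the diagonals. It comes with a holomorphic form $s_k(C)$ of top degree.

In Chapter 2 we find the asymptotics of the $L^2$-norm of this form.

In Chapter 3 we compare two points $C,C'$ of the Teichm\"uller space $\CT$. The Gauss--Manin connection allows one to pair the cohomology classes of $s_k(C)$ and $s_k(C')$; call the result $P_k(C,C')$. The same two points determine a quasi-Fuchsian manifold $M(C,C')$. Let $V(C,C')$ be its renormalized volume, normalized by $V(C,C)=0$. For an integer $s\geq2$ put
$$
F_s(C,C')=\prod_{\gamma}\prod_{n\geq s}\bigl(1-e^{-n\ell(\gamma)}\bigr),
$$
where $\gamma$ runs through the oriented primitive closed geodesics of $M(C,C')$ and $\ell$ is the complex length. Thus $F_s(C,C)$ is the value $Z_C(s)$ of the Selberg zeta function.

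A quasi-Fuchsian manifold is called {\em nearly Fuchsian} if it is homotopy equivalent to a closed embedded surface in it with principal curvatures in $(-1,1)$. This is an open condition. Let $\CN\subset\CT\times\overline{\CT}$ be the connected component of the nearly Fuchsian locus which contains the diagonal. It contains all almost-Fuchsian manifolds, that is, those for which the surface may be taken minimal \cite{U}.

Let $r$ be the rank and $m_1,\dots,m_r$ the exponents of the Cartan datum. With $\rho,\rho^\vee$ as in \ref{nota}, put
$$
c_k=r-\frac{12}{k}\,(k\rho^\vee-\rho)\cdot(k\rho^\vee-\rho).
$$
This is the central charge of the corresponding $W$-algebra. We prove

\subsection{Theorem}\label{main}
{\em As $k\to\infty$, locally uniformly in $(C,C')\in\CN$,}
$$
\frac{|P_k(C,C')|^2}{P_k(C,C)\,P_k(C',C')}\ \sim\
\exp\Bigl(-\frac{c_k}{6\pi}V(C,C')\Bigr)
\prod_{j=1}^r\frac{\sqrt{Z_C(m_j+1)\,Z_{C'}(m_j+1)}}{|F_{m_j+1}(C,C')|}.
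$$

So the normalized pairing grows like $\exp(k\,(\rho^\vee\cdot\rho^\vee)V/\pi)$. For $\mathfrak{sl}_2$ this is $\exp(kV/2\pi)$, with the same constant as in Kashaev's conjecture. For $\mathfrak{sl}_n$ the exponent is multiplied by $(n^3-n)/6$. Theorem \ref{precise} is a finer statement which includes the phase of $P_k$. It implies that the Weil--Petersson metric is the limit of the rescaled curvatures of the Hodge lines spanned by $s_k$ (Corollary \ref{wp}).

The proof has two steps.

(i) $C=C'$. Here $P_k$ is the partition function of a Coulomb gas with $r$ kinds of particles, some of which attract each other. The exponents $m_j$ arise from its fluctuations; see Theorem \ref{diag}.

(ii) $C\neq C'$. Now $P_k$ is an oscillating integral over the graph of an arbitrary marked diffeomorphism $C\to C'$. We use the diffeomorphism given by the normal geodesics of a surface with small principal curvatures. For this choice, replacing the integrand by its absolute value loses only a bounded factor (Proposition \ref{upper}). A normal families argument then reduces (ii) to (i).

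Our result falls short of the volume conjectures themselves. We prove nothing outside $\CN$, and hence nothing about traces of pseudo-Anosov maps or about closed manifolds.

\subsection{}
The form $s_k$ is a Dotsenko--Fateev integrand, written in higher genus by chiral bosonization \cite{VV}. The local system $\CI_k$ is modelled on the Heisenberg local systems of \cite{BFS}. We build it from scratch, and we neither use nor prove a comparison with them. Hodge structures on conformal blocks are studied in \cite{DM}, \cite{BFM}, \cite{Go}. Coulomb gas integrals on curves occur in the imaginary Liouville and Toda theories of \cite{GKR}, \cite{Ya}.

The shape of the answer, a volume followed by a product over geodesics, agrees with one-loop computations in three-dimensional gravity and its higher spin analogues \cite{GMY}, \cite{GGS}. Published cases of the volume conjectures mostly concern $\mathfrak{sl}_2$ and special families of manifolds; see \cite{Sh} for a recent one.

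The closest mathematical precedent for step (i) is Berman's construction of K\"ahler--Einstein metrics from repelling particles \cite{Be}, which gives the leading order for a similar gas with one kind of particle. For one repulsive species, uniform bounds and a Carleman--Fredholm limit were obtained by Wang and Zhao \cite{WZ}. Our estimate combines the classical sine-Gordon transformation with the martingale of imaginary multiplicative chaos, cf.\ \cite{LRV}. The geometry in step (ii) is that of Epstein \cite{Ep} and Krasnov--Schlenker \cite{KS}.

\subsection{Notations}\label{nota}
Fix $g\geq2$ and a Cartan datum $(I,\cdot)$ of finite type. Put $r=|I|$, $Y=\BZ[I]$ and $d_i=i\cdot i/2$. Let $Y^*\subset Y_{\BR}$ be the dual lattice. Define $\rho,\rho^\vee\in Y_{\BR}$ by $\rho\cdot i=d_i$ and $\rho^\vee\cdot i=1$. Write $\rho^\vee=\sum b_ii$; all $b_i$ are positive.

The integer $k$ is always large and divisible by all $d_i$. Put
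$$
Q=k\rho^\vee-\rho\in\tfrac12Y,\qquad \alpha=(2g-2)Q=\sum N_ii,\qquad N=\sum N_i .
$$
Fix a set $J$ of $N$ elements and a colouring $a\mapsto i_a\in I$ with $\sum_{a\in J} i_a=\alpha$. We have $Q\cdot i=k-d_i$ and
\begin{equation}\label{sizes}
\frac{N_i}{k}\to(2g-2)b_i,\qquad
\frac{N}{2g-2},\ \ \frac{Q\cdot Q}{k},\ \ -\frac{c_k}{12}\ =\ k\,\rho^\vee\cdot\rho^\vee+O(1).
\end{equation}

Each $C\in\CT$ carries the hyperbolic metric. Its area form $dA$ has total mass $v=4\pi(g-1)$; put $\mu=dA/v$. Laplacians $\Delta$ are non-negative. Let $\tau$ be the period matrix, $y=\Ima\tau$, and
$$
L(C)=\log\bigl(\det y/Z_C'(1)\bigr).
$$
We write $\ee(z)=e^{2\pi\sqrt{-1}z}$. The symbol $\const$ denotes a positive number depending only on $g$ and $(I,\cdot)$.

\chap{CHAPTER 1. The form $s_k$}

\section{Deligne pairings}

\subsection{Green functions}\label{green}
Let $\nu$ be a smooth positive probability measure on a compact Riemann surface. Its Green function $G^\nu$ is the symmetric kernel such that
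$$
\Delta_{x'}G^\nu(x,x')\,dA(x')=4\pi(\delta_x-\nu),\qquad \int G^\nu(x,x')\,d\nu(x')=0 .
$$
We write $G=G^\mu$ and $R(x)=\lim_{x'\to x}\bigl(G(x,x')+\log\operatorname{dist}(x,x')^2\bigr)$. For distinct points $(x_a)_{a\in J}$ put
$$
S_k^\nu=\frac1k\sum_{a<b}(i_a\cdot i_b)\,G^\nu(x_a,x_b),\qquad
E_k=S_k^\mu+\frac1k\sum_ad_{i_a}R(x_a).
$$

\subsection{}\label{deligne}
Let $\omega$ be the relative canonical bundle of the universal curve over $\CT$, with the hyperbolic metric. Fix a square root $\omega^{1/2}$. For a section $x$ of a family of curves, metrize $\CO(x)$ by $\|1\|^2=e^{-G(x,\cdot)}$. The fibrewise curvatures of all these bundles are multiples of $\mu$.

Recall that Deligne's pairing $\langle A,A'\rangle$ of two Hermitian line bundles on a family of curves is a Hermitian line bundle on the base. It is symmetric and bimultiplicative. We need three known facts \cite{De}, \cite{MB}.

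(a) If the fibrewise curvature of $A$ is a multiple of $\mu$, then $\langle\CO(x),A\rangle=x^*A$ isometrically.

(b) Let $A,A'$ be flat on the fibres. Let $u,u'$ be holomorphic $\BC^g$-valued functions lifting their classes in $\BC^g/(\BZ^g+\tau\BZ^g)$. Then $\langle A,A'\rangle$ is the pull-back of the inverse Poincar\'e bundle with its canonical metric. Explicitly, it has a holomorphic section $e(u,u')$ with
$$
\log\|e(u,u')\|^2=4\pi\,(\Ima u)^t\,y^{-1}\Ima u' .
$$
If the lifts are changed by $\tau m+m_1$ and $\tau m'+m_1'$, this section is multiplied by $\ee(-m^tu'-m'^{\,t}u-m^t\tau m')$.

(c) The bundle $\langle\omega^{1/2},\omega^{1/2}\rangle$ on $\CT$ has a holomorphic section $\xi$ with $\log\|\xi\|^2=3L$. This is Deligne's isometry between $\langle\omega,\omega\rangle$ and the twelfth power of the Hodge bundle with the Quillen metric. One also uses that $\det'\Delta=\const\cdot Z_C'(1)$ and that $\CT$ is simply connected.

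\subsection{}
Let $\CU_C\subset C^J$ be the complement of the diagonals. Let $\CU\to\CT$ be the family of these spaces, $\tilde\CU$ its universal covering, and $\omega_a=x_a^*\omega$. Write $2Q=\sum Q_ii$. On the universal curve over $\CU$ consider the bundles
$$
\CD_i=\CO\Bigl(\sum_{i_a=i}x_a\Bigr)\otimes(\omega^{1/2})^{-Q_i},\qquad i\in I.
$$
They have degree zero, so they are flat on the fibres. Lift their classes to holomorphic maps $u_i:\tilde\CU\to\BC^g$ and put $u=\sum u_i\otimes i\in Y_{\BC}^g$. For $n,n'\in Y^g_{\BC}$ we write $n\cdot n'=\sum_s n_s\cdot n'_s$, and we let $g\times g$ matrices act on $Y_{\BC}^g$. Put $q(u)=\Ima u\cdot y^{-1}\Ima u$.

\subsection{Lemma}\label{Omega}
{\em There is a nowhere vanishing holomorphic section $\Omega$ of $\bigotimes_a\omega_a^{2k}$ over $\tilde\CU$ such that
$$
\log\|\Omega\|^2=-2kE_k+12\,(Q\cdot Q)\,L-4\pi q(u).
$$
A deck transformation which adds $\tau m+m_1$ to $u$, where $m,m_1\in Y^g$, multiplies $\Omega$ by $\ee(m\cdot\tau m+2m\cdot u)$.}

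{\bf Proof.} Put $\mathcal P=\bigotimes_{i,j}\langle\CD_i,\CD_j\rangle^{i\cdot j}$. By \ref{deligne}(b) it has a section $e$ over $\tilde\CU$ with $\log\|e\|^2=4\pi q(u)$. The deck transformation multiplies $e$ by $\ee(-m\cdot\tau m-2m\cdot u)$.

On the other hand, expand $\mathcal P$ by bimultiplicativity and apply \ref{deligne}(a). There are four kinds of factors.

For $a<b$ we get $(x_a^*\CO(x_b))^{2i_a\cdot i_b}$. The bundle $x_a^*\CO(x_b)$ has the section $1$, with $\|1\|^2=e^{-G(x_a,x_b)}$.

For each $a$ we get $(x_a^*\CO(x_a))^{2d_{i_a}}$. By adjunction $x_a^*\CO(x_a)=\omega_a^{-1}$, and its squared norm is $e^{-R(x_a)}$ times the hyperbolic one.

The mixed terms give $\omega_a^{-2Q\cdot i_a}=\omega_a^{-2k+2d_{i_a}}$.

The last factor is $\langle\omega^{1/2},\omega^{1/2}\rangle^{4Q\cdot Q}$.

The total power of $\omega_a$ is $-2k$. Hence
$$
\Omega=\bigotimes_{a<b}1^{\otimes 2i_a\cdot i_b}\otimes\xi^{4Q\cdot Q}\otimes e^{-1}
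$$
is a section of $\bigotimes\omega_a^{2k}$ with the stated properties. $\Box$

\section{Local system $\CI_k$}

\subsection{}
For $p\in\Pi:=(Y^*/kY)^g$ put
$$
\theta_p(u)=\sum_{n\in p+kY^g}\ee\Bigl(\frac{n\cdot\tau n+2n\cdot u}{2k}\Bigr).
$$
Regard $\theta=(\theta_p)$ as a function with values in the Hermitian space $\BC^\Pi$. For $m,m_1\in Y^g$,
\begin{equation}\label{thetalaw}
\theta_p(u+\tau m+m_1)=\ee\Bigl(\frac{p\cdot m_1}{k}\Bigr)\,
\ee\Bigl(-\frac{m\cdot\tau m+2m\cdot u}{2k}\Bigr)\,\theta_{p+m}(u).
\end{equation}

\subsection{Lemma}\label{theta}
{\em Uniformly in $u$ and locally uniformly in $\tau$,}
$$
e^{-2\pi q(u)/k}\,|\theta(u)|^2=\const\cdot k^{rg/2}(\det y)^{-r/2}\,(1+o(1)).
$$

{\bf Proof.} Write $u=\tau u'+u''$ with $u',u''$ real. Expand $\sum_p|\theta_p|^2$ as a sum over pairs $(n,n+km)$, and put $w=n+u'+km/2$. The left hand side becomes
$$
\sum_{m\in Y^g}\ee(-m\cdot u'')\,e^{-\pi k\,m\cdot ym/2}\sum_we^{-2\pi\,w\cdot yw/k}\,\ee\bigl(-w\cdot(\Rea\tau)m\bigr),
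$$
where $w$ runs through a translate of $(Y^*)^g$. Apply Poisson summation in $w$. We obtain $\const\cdot k^{rg/2}(\det y)^{-r/2}$ times a sum over $(m,l)\in Y^g\times Y^g$. Its terms have absolute values
$$
\exp\Bigl(-\frac{\pi k}{2}\Bigl[m\cdot ym+\bigl(l+(\Rea\tau)m\bigr)\cdot y^{-1}\bigl(l+(\Rea\tau)m\bigr)\Bigr]\Bigr).
$$
The term $(0,0)$ equals $1$, and the sum of the others is exponentially small. $\Box$

\subsection{Definition}
{\em Choose a root $\Omega^{1/2k}$ on $\tilde\CU$ and put $s_k=\Omega^{1/2k}\,\theta(u)$.}

This is a relative holomorphic $N$-form with values in $\BC^\Pi$. The non-constant factors of automorphy in \ref{Omega} and (\ref{thetalaw}) cancel. So a deck transformation multiplies $s_k$ by a constant monomial matrix whose entries are $2k$-th roots of unity. By (\ref{thetalaw}) these matrices form a projective representation of $\pi_1(\CU)$. It is a true representation because $s_k\neq0$.

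Let $\CI_k$ be the resulting local system on $\CU$. It is unitary, its monodromy group is finite, and $s_k$ is a relative $N$-form on $\CU$ with values in $\CI_k$.

Near a diagonal, $\Omega^{1/2k}$ behaves like $(x_a-x_b)^{i_a\cdot i_b/k}$. Therefore flat sections of $\CI_k$ have the scalar monodromy $\zeta^{-2i_a\cdot i_b}$ there, where $\zeta=e^{\pi\sqrt{-1}/k}$. This is the monodromy of the braiding local system of \cite[3.1]{FS}.

\subsection{}
We have $-c_k/2=6Q\cdot Q/k-r/2$ and $\det y=e^{L}Z'_C(1)$. So Lemmas \ref{Omega} and \ref{theta} give, for the pointwise norm,
\begin{equation}\label{norm}
\|s_k\|^2=\const\cdot k^{rg/2}\,e^{-c_kL(C)/2}\,Z_C'(1)^{-r/2}\,e^{-E_k}\,(1+o(1)).
\end{equation}
The error is uniform on $\CU_C$ and locally uniform in $C$.

\chap{CHAPTER 2. Coulomb gas}

\section{Uniform estimate}

In this section $\nu$ is any smooth positive probability measure on a compact Riemann surface.

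\subsection{Proposition}\label{bound}
{\em Let $T>0$. For $k\geq2T\max_i(i\cdot i)$ the integrals
$$
\int e^{-TS_k^\nu}\,d\nu^{J}
$$
are bounded independently of $k$. The bound is uniform when the complex structure and $\nu$ vary in a $C^\infty$-compact set.}

{\bf Proof} is given in \ref{field}--\ref{sine}.

\subsection{}\label{field}
Use the conformal metric whose area form is $\nu$. Let $\psi_n$, $n\geq1$, be its orthonormal non-constant real eigenfunctions, with eigenvalues $\lambda_n$. For independent Brownian motions $B_n$ and $t>0$ put
$$
\varphi_t=\sqrt{4\pi}\,\sum_n\psi_n\int_t^\infty e^{-\lambda_ns/2}\,dB_n(s).
$$
This is a smooth Gaussian field with covariance $G_t=4\pi\sum_n\lambda_n^{-1}e^{-\lambda_nt}\,\psi_n\otimes\psi_n$. Off the diagonal, $G_t\to G^\nu$ as $t\to0$.

On the diagonal the heat kernel is $1/4\pi t+O(1)$. Hence for $t\leq1$
$$
G_t(x,x)\leq\sigma(t):=\sigma_0+\log(1/t),
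$$
where $\sigma_0\geq0$ is uniform on compact sets of metrics. For $\beta>0$ put
$$
e_t(x)=\exp\bigl(\sqrt{-1}\,\beta\varphi_t(x)+\beta^2G_t(x,x)/2\bigr),\qquad M_t=\int e_t\,d\nu .
$$

\subsubsection{}\label{moment}
{\bf Lemma.} {\em Suppose that $\beta^2\leq1/2$, and that $n$ is a positive integer with $n\beta^2\leq B$. Then $\BE|M_t|^{2n}$ is bounded for $0<t\leq1$ by a number depending only on $B$ and $\sigma_0$.}

{\bf Proof.} As $t$ decreases, $M_t$ is a continuous martingale. It is bounded on each interval $[t_0,1]$. Put $\eta=e^{\beta^2\sigma(t)}-1$. By Parseval's identity, the bracket $\langle M,\overline M\rangle$ grows at the rate
$$
4\pi\beta^2\sum_{l\geq1}e^{-\lambda_lt}\Bigl|\int e_t\psi_l\,d\nu\Bigr|^2
\leq4\pi\beta^2\bigl(1+\eta-|M_t|^2\bigr).
$$
The rate of $\langle M,M\rangle$ is no larger in absolute value. So It\^o's formula gives, for $f(t)=\BE|M_t|^{2n}$,
$$
-f'(t)\leq8\pi\beta^2n^2\,\BE\bigl[\,|M_t|^{2n-2}(1+\eta-|M_t|^2)\bigr].
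$$
For $z\geq0$ we have $nz^{n-1}(1-z)\leq1$ and $z^{n-1}\leq1+z^n$. Also $n\eta\leq B\sigma e^{\sigma/2}$. Therefore
$$
-f'\leq8\pi B\,\bigl(1+B\sigma e^{\sigma/2}\bigr)(1+f).
$$
The function $\sigma e^{\sigma/2}$ is integrable on $(0,1]$, and $f(1)\leq e^{B\sigma_0}$. Gronwall's inequality finishes the proof. $\Box$

\subsection{}\label{sine}
The form on $Y_{\BR}$ is positive definite. Taking $r$ independent copies of $\varphi_t$ as orthonormal coordinates, we get a $Y_{\BR}$-valued field $\vec\varphi_t$. The fields $i\cdot\vec\varphi_t$ and $j\cdot\vec\varphi_t$ have covariance $(i\cdot j)G_t$.

Let $M_{t,i}$ be the integral of \ref{field} for the field $i\cdot\vec\varphi_t/\sqrt{i\cdot i}$ and the parameter $\beta^2=T(i\cdot i)/k$. Gaussian integration and H\"older's inequality give
$$
\int\exp\Bigl(-\frac Tk\sum_{a<b}(i_a\cdot i_b)G_t(x_a,x_b)\Bigr)d\nu^J
=\BE\prod_iM_{t,i}^{N_i}\leq\prod_i\bigl(\BE|M_{t,i}|^{2rN_i}\bigr)^{1/2r}.
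$$
Since $N_i=O(k)$, Lemma \ref{moment} bounds the right hand side independently of $k$ and $t$. Let $t\to0$ and apply Fatou's lemma. This proves Proposition \ref{bound}. $\Box$

\subsection{}\label{L2}
By (\ref{norm}) and \ref{bound}, the form $s_k(C)$ is square integrable for all $C$ once $k$ is large. Its $L^2$-norm is a locally bounded function of $C$.

\section{Norm of $s_k$}

In this section $C$ is fixed, and $\lambda_n$, $n\geq1$, are the non-zero eigenvalues of its hyperbolic Laplacian. Put $w_j=m_j(m_j+1)$ and
$$
D(w)=\exp\Bigl(\frac{w}{4\pi}\int R\,dA\Bigr)\prod_n\Bigl(1+\frac w{\lambda_n}\Bigr)e^{-w/\lambda_n}.
$$

\subsection{Lemma}\label{kostant}
{\em The eigenvalues of the matrix $(2b_i\,i\cdot j)_{i,j\in I}$ are $w_1,\dots,w_r$.}

{\bf Proof.} Let $e_i,f_i,h_i$ be Chevalley generators of the Lie algebra, with $h_i=i/d_i$. The elements $e=\sum e_i$, $2\rho^\vee$ and $f=\sum2b_id_if_i$ form a principal $\mathfrak{sl}_2$-triple. In the basis $(h_j)$, the operator $\operatorname{ad}f\circ\operatorname{ad}e$ on the Cartan subalgebra has matrix $(2b_id_i(i\cdot j)/d_j)$. This is conjugate to the given matrix.

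By Kostant's theorem \cite{Ko}, the Lie algebra is a sum of simple $\mathfrak{sl}_2$-modules of dimensions $2m_j+1$. On their zero weight spaces our operator acts by $m_j(m_j+1)$. $\Box$

\subsection{Lemma}\label{limit}
{\em We have $\displaystyle\lim_{k\to\infty}\int e^{-E_k}\,d\mu^J=\prod_jD(w_j)^{-1/2}$.}

{\bf Proof.} Regard the $x_a$ as independent random points with law $\mu$. In $L^2(\mu\otimes\mu)$ we have $G=\sum\gamma_n\psi_n\otimes\psi_n$, where the $\psi_n$ are orthonormal and $\gamma_n=1/((g-1)\lambda_n)$.

Truncate this series at $n\leq n_0$. The contributions of different pairs $\{a,b\}$ are orthogonal. So truncation changes $S_k^\mu$ by a variable of mean square $O(\sum_{n>n_0}\gamma_n^2)$, uniformly in $k$. The truncated sum is
$$
\frac12\sum_{n\leq n_0}\gamma_n\Bigl(z_n\cdot z_n-\frac1k\sum_a(i_a\cdot i_a)\psi_n(x_a)^2\Bigr),\qquad
z_n=k^{-1/2}\sum_a\psi_n(x_a)\,i_a .
$$
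Apply the central limit theorem, the law of large numbers, (\ref{sizes}) and Lemma \ref{kostant}. We find that $S_k^\mu$ converges in law to
$$
S=\frac12\sum_{j,n}\frac{w_j}{\lambda_n}\,(X_{jn}^2-1),
$$
where the $X_{jn}$ are independent standard normal variables.

The difference $E_k-S_k^\mu$ is bounded. It converges in probability to
$$
(2g-2)\sum_ib_id_i\int R\,d\mu=\frac12\sum_j\frac{w_j}{4\pi}\int R\,dA,
$$
because $\sum w_j=4\sum b_id_i$ by \ref{kostant}.

Proposition \ref{bound} with $T=2$ shows that the variables $e^{-E_k}$ are uniformly integrable. It remains to note that $\BE\,e^{-z(X^2-1)/2}=((1+z)e^{-z})^{-1/2}$ for a standard normal $X$ and $z\geq0$. $\Box$

\subsection{Lemma}\label{selberg}
{\em Let $s>1$ and $w=s(s-1)$. Then $Z_C(s)/\bigl(Z_C'(1)D(w)\bigr)$ is a positive number depending only on $s$ and $g$.}

{\bf Proof.} Let $R_w$ and $R^0_w$ be the kernels of $(\Delta+w)^{-1}$ on $C$ and on the hyperbolic plane. The resolvent form of Selberg's trace formula \cite{Fa} says that
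$$
\frac d{dw}\log Z_C(s)=\int(R_w-R_w^0)(x,x)\,dA .
$$
Near the diagonal, $R_w^0=-(4\pi)^{-1}\log\operatorname{dist}^2+a(w)+o(1)$. Here $a$ is a universal function, continuous at $w=0$.

The kernel $R_w-G/4\pi$ is continuous. By Mercer's theorem its trace is $1/w+\sum_n\bigl((\lambda_n+w)^{-1}-\lambda_n^{-1}\bigr)$. Hence
$$
\frac d{dw}\log\frac{Z_C(s)}{wD(w)}=-v\,a(w).
$$
Integrate from $w=0$, where $Z_C(s)/wD(w)$ tends to $Z_C'(1)$. $\Box$

Combining (\ref{norm}), \ref{limit} and \ref{selberg}, we get

\subsection{Theorem}\label{diag}
{\em There are numbers $A_k=\const\cdot v^Nk^{rg/2}$ such that for every $C\in\CT$}
$$
\int_{\CU_C}\|s_k\|^2\,dA^J\ \sim\ A_k\,e^{-c_kL(C)/2}\prod_jZ_C(m_j+1)^{-1/2}.\qquad\Box
$$

\chap{CHAPTER 3. Volume}

\section{Pairing $P_k$}

\subsection{}
Let $\CH_k(C)$ be the image of $H^N_c(\CU_C,\CI_k)$ in $H^N(\CU_C,\CI_k)$. The family $\CU\to\CT$ is topologically trivial, so these spaces form a flat bundle. We identify its fibres with each other. The cup product and the unitary structure of $\CI_k$ give a flat Hermitian form
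$$
h([s],[s'])=\epsilon\int\langle s\wedge s'\rangle,\qquad \epsilon=(\sqrt{-1}/2)^N(-1)^{N(N-1)/2}.
$$
Here $s,s'$ are closed forms, $s$ has compact support, and the bracket is antilinear in $s'$.

\subsection{Lemma}\label{class}
{\em The class $[s_k(C)]$ lies in $\CH_k(C)$ and depends holomorphically on $C$. One has $h([s_k(C)],[s_k(C)])=\int\|s_k\|^2\,dA^J$.}

{\bf Proof.} Pass to a finite \'etale covering $U$ of $\CU_C$ which trivializes $\CI_k$. Let $\bar U$ be a smooth projective compactification. By \ref{L2}, the components of $s_k(C)$ extend to holomorphic $N$-forms on $\bar U$.

Their classes restrict to zero on $\bar U-U$, because $F^NH^N$ vanishes for a variety of dimension less than $N$. So they come from $H_c^N(U)$, and the cup product may be computed on $\bar U$. This gives the first and the last assertion. The second holds because the periods of a holomorphic family of top forms over compact twisted cycles are holomorphic. $\Box$

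\subsection{Definition}
$P_k(C,C')=h([s_k(C)],[s_k(C')])$.

This is a holomorphic function on $\CT\times\overline\CT$. Theorem \ref{diag} describes it on the diagonal.

\subsection{Lemma}\label{contour}
{\em Let $\phi:C\to C'$ be any diffeomorphism compatible with the markings. Then}
$$
P_k(C,C')=\epsilon\int_{\CU_C}\langle s_k(C)\wedge(\phi^J)^*s_k(C')\rangle .
$$

{\bf Proof.} Let $\chi$ be the Beltrami coefficient of $\phi$. For $|z|<1/\|\chi\|_\infty$ the coefficient $z\chi$ defines a complex structure $C_z$ on the surface underlying $C$. We have $C_0=C$, and $\phi$ identifies $C_1$ with $C'$.

Local conformal coordinates of $C_z$ may be chosen to depend holomorphically on $z$ \cite{AB}. So the $s_k(C_z)$ are forms on one smooth manifold, with values in one local system, and they depend holomorphically on $z$ at each point.

By \ref{L2} and the Cauchy--Schwarz inequality, the $L^1$-norm of $\langle s_k(C_z)\wedge s_k(C_{z'})\rangle$ is locally bounded in $(z,z')$. Hence its integral is holomorphic in $(z,\bar z')$. By \ref{class}, $\epsilon$ times this integral equals $P_k(C_z,C_{z'})$ when $z=z'$. The two functions therefore agree everywhere. Take $(z,z')=(0,1)$. $\Box$

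\section{Nearly Fuchsian manifolds}

\subsection{Renormalized volume}\label{vr}
A metric $g_\infty$ on the conformal boundary of $M(C,C')$, in its conformal class, determines a geodesic defining function $x$. Let $W(g_\infty)$ be the constant term in the expansion of $\operatorname{Vol}\{x>\varepsilon\}$ as $\varepsilon\to0$. By definition, $V(C,C')$ is the value of $W$ on the hyperbolic metric $h_\infty$, minus the corresponding value for a Fuchsian manifold. We need two known facts.

(a) Polyakov's formula (see \cite{GMS}):
$$
W(e^{-2f}h_\infty)=W(h_\infty)-\frac14\int\bigl(|\nabla f|^2+2f\bigr)\,dA .
$$

(b) On a harmonic Beltrami differential $\chi$, the Levi form of $-L$ equals $\frac1{12\pi}\int|\chi|^2dA$ \cite{ZT}. The Levi form of $V$ on $\CT\times\overline\CT$ is the sum of the forms $\frac14\int|\chi|^2dA$ on the two factors \cite{TT}, \cite{KS}.

By (b), the function $V(C,C')/3\pi+L(C)+L(C')$ is pluriharmonic. It is also symmetric in $C,C'$. Hence there is a holomorphic function $L(C,C')$ on $\CT\times\overline\CT$ with $L(C,C)=L(C)$ and
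\begin{equation}\label{extL}
2\Rea L(C,C')=L(C)+L(C')+V(C,C')/3\pi .
\end{equation}

\subsection{}\label{surface}
Let $\Sigma\subset M(C,C')$ be a surface as in the definition of a nearly Fuchsian manifold. Denote its induced metric by $g_\Sigma$, its shape operator by $B$, and its principal curvatures by $\kappa_1,\kappa_2$.

The normal exponential map $\Sigma\times\BR\to M(C,C')$ is a diffeomorphism \cite{Ep}. The metric of the slice at height $t$ is $g_\Sigma((\cosh t+B\sinh t)\,\cdot,(\cosh t+B\sinh t)\,\cdot)$. So the defining function $x=2e^{-|t|}$ corresponds to the boundary metrics
$$
g_\pm=g_\Sigma((1\pm B)\,\cdot,(1\pm B)\,\cdot).
$$
As marked Riemann surfaces, $(\Sigma,g_+)=C$ and $(\Sigma,g_-)=C'$.

Let $h_\pm=e^{2f_\pm}g_\pm$ be the hyperbolic metrics, and $dA_\pm=v\mu_\pm$ their area forms. Put
$$
\nu=v^{-1}(1-\kappa_1\kappa_2)\,dA_\Sigma .
$$
By the Gauss equation, $-v\nu$ is the curvature form of $g_\Sigma$. So $\nu$ is a positive probability measure.

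\subsection{Lemma}\label{geom}
{\em (i) $\Delta_{h_\pm}f_\pm\,dA_\pm=v(\nu-\mu_\pm)$.

(ii) If $\eta_\pm$ are $(1,0)$-forms with $h_\pm=|\eta_\pm|^2$, then $\frac12|\eta_+\wedge\bar\eta_-|=e^{f_++f_-}\,v\nu$.

(iii) $V(C,C')=\frac14\sum_\pm\int(|\nabla f_\pm|^2+2f_\pm)\,dA_\pm$.}

{\bf Proof.} (i) Take an orthonormal coframe of $g_\Sigma$ and compose it with $1\pm B$. By the Codazzi equation, the new coframe satisfies the structure equations with the same connection form. So $g_\pm$ also has curvature form $-v\nu$. Now apply the formula for the curvature under a conformal change.

(ii) Let $e_1,e_2$ be a principal coframe at a point. Up to a phase,
$$
\eta_\pm=e^{f_\pm}\bigl((1\pm\kappa_1)e_1+\sqrt{-1}\,(1\pm\kappa_2)e_2\bigr).
$$
It remains to note that $(1+\kappa_1)(1-\kappa_2)+(1+\kappa_2)(1-\kappa_1)=2(1-\kappa_1\kappa_2)$.

(iii) The volume of the region $|t|<t_0$ is
$$
\frac{\sinh2t_0}{2}\int(1+\kappa_1\kappa_2)\,dA_\Sigma+vt_0 .
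$$
Hence $W(g_+\sqcup g_-)=v\log2$. For a Fuchsian manifold and its totally geodesic surface we have $g_\pm=h_\pm$, so this number is the constant subtracted in the definition of $V$. Apply \ref{vr}(a). $\Box$

\subsection{Proposition}\label{upper}
{\em The functions $A_k^{-1}\,e^{c_kL(C,C')/2}\,P_k(C,C')$ are bounded independently of $k$ on every compact subset of $\CN$.}

{\bf Proof.} The surface $\Sigma$ persists under small deformations of the manifold, and the data of \ref{surface} vary continuously in the $C^\infty$ topology. So all the estimates below are locally uniform. We write $\lesssim$ for an inequality up to a factor independent of $k$. A sign $\pm$ marks objects attached to $h_\pm$.

Apply Lemma \ref{contour} to the identity map of $\Sigma$. The Cauchy--Schwarz inequality in the fibre of $\CI_k$, formula (\ref{norm}) and \ref{geom}(ii) give
\begin{equation}\label{abs}
|P_k(C,C')|\lesssim A_k\,e^{-c_k(L(C)+L(C'))/4}\int\prod_\pm\exp\Bigl(-\frac12E_k^\pm+\sum_af_\pm(x_a)\Bigr)d\nu^J .
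\end{equation}

Fix a sign and drop it from the notation. Put $\bar f=\int f\,d\mu$ and $p(x)=\int G(x,x')\,d\nu(x')$. Then $\Delta p\,dA=4\pi(\nu-\mu)$ and $\int p\,d\mu=0$. So \ref{geom}(i) shows that
$$
p=\frac{f-\bar f}{g-1},\qquad \bar p:=\int p\,d\nu=\frac1{4\pi(g-1)^2}\int|\nabla f|^2dA .
$$
The Green functions of $\mu$ and $\nu$ are related by
$$
G(x,x')=G^\nu(x,x')+p(x)+p(x')-\bar p .
$$
By the choice of $\alpha$,
$$
\sum_{b\neq a}i_a\cdot i_b=(2g-2)k+O(1),\qquad
\sum_{a<b}i_a\cdot i_b=2(g-1)^2\,Q\cdot Q+O(k).
$$
Since $N=O(k)$, it follows that, uniformly in the configuration,
$$
E_k=S_k^\nu+2\sum_a\bigl(f(x_a)-\bar f\bigr)-\frac{Q\cdot Q}{2\pi k}\int|\nabla f|^2dA+O(1).
$$
Thus the terms $f(x_a)$ in (\ref{abs}) cancel. Using (\ref{sizes}), we get
\begin{align*}
-\frac12E_k+\sum_af(x_a)&=-\frac12S_k^\nu+N\bar f+\frac{Q\cdot Q}{4\pi k}\int|\nabla f|^2dA+O(1)\\
&=-\frac12S_k^\nu-\frac{c_k}{48\pi}\int\bigl(|\nabla f|^2+2f\bigr)dA+O(1).
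\end{align*}

Add these identities for the two signs and use \ref{geom}(iii). The integral in (\ref{abs}) is
$$
\lesssim e^{-c_kV(C,C')/12\pi}\int e^{-(S_k^{\nu,+}+S_k^{\nu,-})/2}\,d\nu^J .
$$
The last integral is bounded, by the Cauchy--Schwarz inequality and Proposition \ref{bound}. Comparing with (\ref{extL}), we obtain $|P_k(C,C')|\lesssim A_k\,e^{-c_k\Rea L(C,C')/2}$. $\Box$

\section{Asymptotics}

The critical exponent of a quasi-Fuchsian group is less than $2$. Consequently, for $s\geq2$ the logarithmic series of $F_s$ converges locally uniformly to a holomorphic function on $\CT\times\overline\CT$; see \cite{MT}. We use it to define $F_s^{-1/2}$.

\subsection{Theorem}\label{precise}
{\em Locally uniformly on $\CN$,}
$$
\lim_{k\to\infty}A_k^{-1}\,e^{c_kL(C,C')/2}\,P_k(C,C')=\prod_{j=1}^rF_{m_j+1}(C,C')^{-1/2}.
$$

{\bf Proof.} By \ref{upper}, the holomorphic functions on the left form a normal family on $\CN$. By \ref{diag} and \ref{class}, the limit of any convergent subsequence agrees with the right hand side on the diagonal. The diagonal is a totally real submanifold of maximal dimension, and $\CN$ is connected. So every such limit equals the right hand side. $\Box$

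\subsection{Proof of \ref{main}}
Apply \ref{precise} at the points $(C,C')$, $(C,C)$ and $(C',C')$, and use (\ref{extL}). $\Box$

\subsection{Corollary}\label{wp}
{\em The Levi forms of $-k^{-1}\log P_k(C,C)$ converge on $\CT$, locally uniformly with all derivatives, to the multiple
$$
\frac{\rho^\vee\cdot\rho^\vee}{2\pi}\int|\chi|^2\,dA
$$
of the Weil--Petersson metric. On any compact subset of $\CT$, the period map $C\mapsto\BC\cdot[s_k(C)]\in\mathbb P(\CH_k)$ is an immersion for all large $k$.}

{\bf Proof.} By \ref{precise} and Cauchy's estimates, the function $\log P_k(C,C)+c_kL(C)/2-\log A_k$ converges with all derivatives. The first assertion now follows from (\ref{sizes}) and \ref{vr}(b).

The Levi form in question is pulled back by the period map from the open set of $h$-positive lines in $\mathbb P(\CH_k)$. For large $k$ it is non-degenerate on the given compact set. This proves the second assertion. $\Box$

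\end{document}
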